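\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{mainresult}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\Uh}{M^{\mathrm{Uhl}}}
\newcommand{\git}{/\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em}
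\numberwithin{equation}{section}
\title[The scheme structure of the Uhlenbeck compactification]{Point Summands and the Scheme Structure of the Uhlenbeck Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
On a smooth complex projective surface, Tajakka constructed a bijective morphism from the Uhlenbeck compactification to the Bridgeland moduli space on the vertical wall. We settle the question whether it is an isomorphism. It is one whenever the stack of slope-semistable sheaves has the expected dimension. This holds on every surface for large discriminant, and for every class when $K_X\cdot H<0$. In these cases the Bridgeland space is normal.

In general the answer is negative. On an Enriques surface, a smooth component of the Uhlenbeck space maps onto an everywhere nonreduced component of the Bridgeland space. On the classical Godeaux surface, the morphism fails to be an isomorphism even between the reduced schemes. The discrepancy disappears, for every surface and every class of positive rank, if the sections defining the Uhlenbeck space are taken on the derived stack of sheaves.
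\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $F$ be a slope-stable vector bundle on a polarized surface $(X,H)$, and let $p\in X$. The kernel of a surjection $F\to\OO_p$ has the same Chern character as the complex $F\oplus\OO_p[-1]$. The kernel defines a boundary point of the Uhlenbeck compactification, which remembers only $F$ and $p$. The complex is polystable for a Bridgeland stability condition on the vertical wall, and it records the same data. We show that the two moduli problems can have different local rings at this point, and that this happens only when the sheaves move in a family of excess dimension.

The algebraic Uhlenbeck compactification is due to Li \cite{Li}. We use the version for all slope-semistable sheaves constructed in \cite[Section~8.2]{HL}. Tajakka proved that the Bridgeland moduli space on the vertical wall is projective and receives a bijective morphism from it \cite{Tajakka}. That work leaves open whether the morphism is an isomorphism. The Uhlenbeck space is defined by a ring of sections, whereas the Bridgeland space is a good moduli space. An isomorphism therefore gives the former a universal property and \'etale-local presentations as a reductive quotient.

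\smallskip\noindent\textbf{The comparison morphism.}
Work over $\CC$. Let $X$ be a smooth projective surface, $H$ an ample divisor, and $v=(r,c_1,\operatorname{ch}_2)$ a numerical class with $r>0$. Put
\[
\Delta=c_1^2-2r\operatorname{ch}_2,\qquad d(v)=-\chi(v,v)+p_g(X).
\]
Let $\cM$ be the stack of objects of class $v$ that are semistable on the vertical wall, and let $q:\cM\to M$ be its good moduli space. The slope-semistable torsion-free sheaves form an open substack $\cU\subset\cM$, of expected dimension $d(v)$. A power $\cL$ of the Donaldson determinant line bundle descends to an ample line bundle on $M$. Restriction of sections gives Tajakka's morphism
\[
\Phi:\Uh=\Proj\bigoplus_{k\ge0}H^0(\cU,\cL^k)\longrightarrow
\Proj\bigoplus_{k\ge0}H^0(\cM,\cL^k)=M.
\]
Write $\pi=q|_{\cU}$.

\begin{mainresult}\label{thm:positive}
The morphism $\Phi$ is finite.
\begin{enumerate}
\item Let $M^\circ\subset M$ be an open subset with $\dim\pi^{-1}(M^\circ)=d(v)$. Over $M^\circ$ one has $R\pi_*\OO_{\cU}\simeq\OO_M$, and $\Phi$ is an isomorphism.
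\item Suppose that $r=1$, or that $K_X\cdot H<0$, or that $K_X\simeq\OO_X$ and $\gcd(r,c_1\cdot H)=1$. Then $\Phi$ is an isomorphism, and $M$ is normal with rational singularities.
\item There is a constant $\Delta_0=\Delta_0(X,H,r,c_1)$ such that, for $\Delta\ge\Delta_0$, the morphism $\Phi$ is an isomorphism and $M$ is normal.
\end{enumerate}
\end{mainresult}

\smallskip\noindent\textbf{Failure in excess dimension.}
The dimension hypothesis cannot be removed. In the first example below it fails by exactly one.

\begin{mainresult}\label{thm:negative}
Let $H$ be any polarization.
\begin{enumerate}
\item Let $X$ be an Enriques surface and $v=(2,0,-1)$. The objects $\OO_X\oplus K_X\oplus\OO_p[-1]$, for $p\in X$, form a connected component of $M$. At each of its points, $\Phi$ induces on completed local rings the quotient map
\[
\CC[[x_1,x_2,h]]/(h^2)\longrightarrow\CC[[x_1,x_2]].
\]
\item Let $X$ be the classical Godeaux surface and $v=(5,0,-1)$. Then
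\[
\Phi_{\mathrm{red}}:\Uh_{\mathrm{red}}\longrightarrow M_{\mathrm{red}}
\]
is not an isomorphism. In particular, $M_{\mathrm{red}}$ is not seminormal and $\Phi$ is not a closed immersion.
\end{enumerate}
\end{mainresult}

\smallskip\noindent\textbf{The derived comparison.}
Let $\bU\subset\bM$ be the open substacks of the derived stack of perfect complexes \cite{TV} whose truncations are $\cU\subset\cM$.

\begin{mainresult}\label{thm:derived}
For every $(X,H)$, every $v$ of positive rank, and every integer $k$, restriction
\[
R\Gamma(\bM,\cL^k)\longrightarrow R\Gamma(\bU,\cL^k)
\]
is an isomorphism. Consequently $M\simeq\Proj\bigoplus_{k\ge0}H^0(\bU,\cL^k)$.
\end{mainresult}

\smallskip\noindent\textbf{Proof of the main results.}
Section~\ref{sec:charts} presents $\cM$ near a polystable object as the zero locus of an equivariant map. Section~\ref{sec:sheaves} shows that the sheaves are selected by a cyclicity condition on the multiplicity spaces of the point summands.

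In Section~\ref{sec:weights} we prove that removing the noncyclic locus does not change the invariant cohomology of the Koszul complex. The method is Teleman's weight argument for quantization \cite{Teleman}, developed further by Halpern-Leistner \cite{HLgit}. For its use on derived zero loci, see \cite{HLderived,Toda}. It applies here because there is no $\Ext^2$ between a vector bundle and a shifted skyscraper, in either direction. This gives Theorem~\ref{thm:derived} and the first two parts of Theorem~\ref{thm:positive}. Section~\ref{sec:large} supplies the dimension estimate for large discriminant.

Section~\ref{sec:onepoint} finds the local equations at a rigid sum of line bundles and one point summand. Both counterexamples are read off from these equations.

\section{The vertical wall and its local charts}\label{sec:charts}
This section fixes the local presentations used in all three theorems.

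Let $\cP\subset D^b(X)$ consist of the complexes $E$ with cohomology in degrees $0$ and $1$ such that $\mathcal H^1(E)$ has finite length and $\mathcal H^0(E)$ is either zero or torsion-free and slope-semistable of slope $c_1\cdot H/r$. The shift $\cP[1]$ is the phase-one category of a stability condition on the vertical wall for $v$. Put $P_p=\OO_p[-1]$.

\smallskip\noindent\textbf{Moduli input.}
We use the following facts from \cite{Tajakka} and \cite[Section~7]{AHLH}. The category $\cP$ is abelian of finite length. Its simple objects are the $P_p$ and the slope-stable vector bundles of the given slope. The stack $\cM$ of its objects of class $v$ is of finite type, has affine diagonal, and has a projective good moduli space $M$. The closed points of $M$ correspond to semisimple objects, and $\Phi$ is bijective.

A morphism $[\mathbb A^1/\mathbb G_m]\to\cM$ is the same as an object with a finite decreasing $\ZZ$-filtration in $\cP$. The object at the origin is the associated graded. Our convention is that the piece of lowest weight is a quotient.

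Fix a semisimple object
\[
E=F\oplus\bigoplus_pW_p\otimes P_p,\qquad n_p=\dim W_p,
\]
where $F$ is a slope-polystable bundle of rank $r$. Its automorphism group is
\[
G=\Aut(F)\times\Gamma,\qquad \Gamma=\prod_p\mathrm{GL}(W_p).
\]
Since $F$ is locally free, $\Ext^k(F,P_p)$ and $\Ext^k(P_p,F)$ vanish for $k\ne1$. Moreover $\Ext^k(P_p,P_p)=\bigwedge^kT_pX$. After choosing bases of the tangent spaces, we obtain
\begin{align}
V:=\Ext^1(E,E)&=\Ext^1(F,F)\oplus\bigoplus_p
\bigl(\End(W_p)^{\oplus2}\oplus\Hom(F_p,W_p)\oplus\Hom(W_p,F_p)\bigr),\label{eq:ext1}\\
\Ext^2(E,E)&=\Ext^2(F,F)\oplus\bigoplus_p\End(W_p).\label{eq:ext2}
\end{align}
Here $F_p$ is the fiber at $p$. We denote the components of a vector in the $p$-summand of \eqref{eq:ext1} by $(\alpha_p,\beta_p,i_p,j_p)$.

A \emph{chart at $E$} consists of the following data.
\begin{enumerate}
\item A smooth affine $G$-variety $A$ with a fixed point $z_0$, and a strongly \'etale $G$-map $(A,z_0)\to(V,0)$. Thus $A\git G\to V\git G$ is \'etale and $A=V\times_{V\git G}A\git G$.
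\item A subrepresentation $B\subset\Ext^2(E,E)$ and an equivariant map $\kappa:A\to B$ vanishing to second order at $z_0$. We write $Z$ for its zero scheme.
\item An \'etale map $Z\git G\to M$ and an isomorphism $[Z/G]\simeq\cM\times_MZ\git G$ that sends $z_0$ to $E$ and induces the identity on $G$ and on $V$.
\end{enumerate}
To \emph{shrink} a chart is to replace $A\git G$ by an affine neighborhood of the image of $z_0$. Any invariant open condition satisfied at $z_0$ holds everywhere after shrinking.

\begin{proposition}\label{prop:charts}
There is a chart at $E$ in which $B$ is the trace-free part $\Ext^2(E,E)_0$. There is also a chart with $B=\Ext^2(E,E)$ in which the quotient of the derived zero locus of $\kappa$ by $G$ is the corresponding \'etale neighborhood in $\bM$.
\end{proposition}
\begin{proof}
The \'etale slice theorem for good moduli spaces \cite[Theorems~1.1 and~4.12]{AHR} gives a pointed affine $G$-scheme $(Z,z_0)$ satisfying (iii). Embed it in a representation of $G$. By reductivity, the linear parts of its equations lift equivariantly to equations. Near $z_0$ these cut out a smooth $G$-variety $A\supset Z$ with tangent space $V$. After shrinking, Luna's fundamental lemma \cite{Luna} gives (i).

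Let $I\subset\mathfrak m^2$ be the ideal of $Z$, where $\mathfrak m$ is the ideal of $z_0$. Obstructions to deforming $E$ lie in $\Ext^2(E,E)$, and their traces are the obstructions to deforming $\det E$ \cite{HT,STV}. The Picard scheme is smooth, so the obstructions are trace-free. Since $\widehat\OO_{Z,z_0}$ is miniversal, the obstruction to lifting from $I$ to $\mathfrak mI$ defines a surjection
\[
\Ext^2(E,E)_0^\vee\longrightarrow I/\mathfrak mI.
\]
It is equivariant by functoriality. Lift it equivariantly to $I$. The image generates $I$ after shrinking, and this defines $\kappa$.

For the second statement, $\bM$ is quasi-smooth because $\Ext^{>2}(E,E)=0$ at its closed points. A quasi-smooth derived stack whose truncation has affine diagonal and a good moduli space is, \'etale locally on that space, the quotient by the stabilizer of the derived zero locus of an equivariant section on a smooth affine scheme \cite{Toda}. Trivialize the bundle equivariantly near $z_0$, and replace the smooth scheme by the zero locus of those components of the section that map onto the image of its differential. The remaining differential is zero. The tangent space and the remaining fiber are then $\Ext^1(E,E)$ and $\Ext^2(E,E)$. Luna's lemma again gives (i).
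\end{proof}

\section{The sheaf locus}\label{sec:sheaves}
We locate $\cU$ in a chart and deduce the finiteness assertion of Theorem~\ref{thm:positive}.

Let $V^+\subset V$ be the open set on which, for every $p$, the image of $i_p$ generates $W_p$ under $\alpha_p$ and $\beta_p$. Write $A^+$ and $Z^+$ for its preimages in $A$ and $Z$. Let $E_z$ be the object represented by $z\in Z$.

\begin{lemma}\label{lem:sheaves}
After shrinking a chart, $E_z$ is a sheaf if and only if $z\in Z^+$.
\end{lemma}
\begin{proof}
Choose a point $x\in X$ different from all the points $p$. After shrinking, the derived restriction of the universal complex to $\{x\}\times Z$ is a vector bundle, equivariantly isomorphic to $F_x\otimes\OO_Z$. We may also assume that the equivariant line bundle $\det R\Gamma(X,E_z)$ is given by a character of $G$.

Suppose that a cocharacter $\lambda$ of $G$ fixes $z'\in Z$. Let $E_{z'}=\bigoplus E'_w$ and $E=\bigoplus E_w$ be the weight decompositions. The two trivializations give
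\begin{equation}\label{eq:constant}
\operatorname{rk}E'_w=\operatorname{rk}E_w\quad\text{for all }w,
\qquad \sum_ww\chi(E'_w)=\sum_ww\chi(E_w).
\end{equation}
Note also that $\lim_{t\to0}\lambda(t)z$ exists in $Z$ exactly when the limit of its image exists in $V$, because $A\to V$ is strongly \'etale and $Z$ is closed.

Let $z\notin Z^+$. Let $W'_p$ be the subspace generated by the image of $i_p$, and choose a complement $W''_p$. Let $\lambda$ have weight $-1$ on each $W''_p$ and weight zero on $F$ and on each $W'_p$. The limit $z'$ exists, so $E_z$ has a filtration with graded pieces $E'_w$. By \eqref{eq:constant}, each piece with $w\ne0$ has rank zero. It is therefore $T_w[-1]$ for a finite-length sheaf $T_w$, and
\[
-\sum_{w\ne0}w\operatorname{length}(T_w)=\sum_p\dim W''_p>0.
\]
Thus the lowest weight is negative, and $E_z$ has a nonzero quotient $T_w[-1]$ in $\cP$. It follows that $\mathcal H^1(E_z)\ne0$.

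Conversely, suppose that $T=\mathcal H^1(E_z)\ne0$. Give the two ends of
\[
0\longrightarrow\mathcal H^0(E_z)\longrightarrow E_z\longrightarrow T[-1]\longrightarrow0
\]
the weights $0$ and $-1$. The resulting map $[\mathbb A^1/\mathbb G_m]\to\cM$ is constant in $M$, so it lifts to $[Z/G]$. It is given by a cocharacter $\lambda$ for which the limit of $z$ exists. The first equality in \eqref{eq:constant} shows that $\lambda$ acts trivially on $F$. The second shows that it has a negative weight on some $W_p$. Since the limit exists, the subspace of nonnegative weights in $W_p$ contains the image of $i_p$ and is preserved by $\alpha_p$ and $\beta_p$. This subspace is proper, so $z\notin Z^+$.
\end{proof}

From now on, all charts satisfy Lemma~\ref{lem:sheaves}.

\begin{proposition}\label{prop:finite}
The algebra $\pi_*\OO_{\cU}$ is coherent, and $\Uh=\Spec_M\pi_*\OO_{\cU}$. In a chart, $\Phi$ corresponds to the restriction map
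\begin{equation}\label{eq:restriction}
\OO(Z)^G\longrightarrow\OO(Z^+)^G.
\end{equation}
\end{proposition}
\begin{proof}
The set $V^+$ is the semistable locus for the determinant character of $\Gamma$, with the appropriate sign. The group $\Gamma$ acts freely on it, and $V^+/\Gamma\to V\git\Gamma$ is projective \cite{King}. By base change and restriction to a closed subscheme, $Z^+/\Gamma\to Z\git\Gamma$ is projective. Hence $\OO(Z^+)^\Gamma$ is finite over $\OO(Z)^\Gamma$. Taking invariants under the reductive group $\Aut(F)$ shows that \eqref{eq:restriction} is finite.

By Lemma~\ref{lem:sheaves} and flat base change, \eqref{eq:restriction} is the pullback of $\OO_M\to\pi_*\OO_{\cU}$. This proves coherence. If $\cL=q^*L$ with $L$ ample, then
\[
H^0(\cU,\cL^k)=H^0(M,\pi_*\OO_{\cU}\otimes L^k).
\]
Taking $\Proj$ gives the description of $\Uh$.
\end{proof}

\section{The weight bound and the comparison theorems}\label{sec:weights}
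This section proves Theorem~\ref{thm:derived} and Theorem~\ref{thm:positive}(i)--(ii). The argument uses the representation $B$, but no information about the map $\kappa$.

\begin{lemma}\label{lem:weights}
For every subrepresentation $B\subset\Ext^2(E,E)$ and all $a,k\ge0$,
\[
H^a_{V\setminus V^+}\bigl(V,\textstyle\bigwedge^kB^\vee\otimes\OO_V\bigr)^\Gamma=0.
\]
\end{lemma}
\begin{proof}
Stratify $V\setminus V^+$ by the codimensions $t_p$ of the subspaces $W'_p\subset W_p$ generated by the images of the $i_p$. Fix a stratum $S$, so that $\sum t_p>0$. Fix decompositions $W_p=W'_p\oplus W''_p$ with $\dim W''_p=t_p$. Let $\lambda$ have weight zero on $W'_p$ and weight $-1$ on $W''_p$, and let $Q\subset\Gamma$ be the stabilizer of the subspaces $W'_p$. Its Lie algebra is the part of $\Lie\Gamma$ of nonnegative weight. Put
\[
s=\sum_pt_p(n_p-t_p).
\]

Let $Y$ be the open subset of $V^{\lambda\ge0}$ on which the generated subspaces are exactly the $W'_p$. This condition depends only on the components of weight zero. Thus $Y$ is a vector bundle over $Y^\lambda$ with positive fiber weights, and $S=\Gamma\times^QY$ is smooth. The negative-weight part of $V$ is
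\[
\bigoplus_p\bigl(\Hom(W'_p,W''_p)^{\oplus2}\oplus\Hom(F_p,W''_p)\bigr),
\]
and that of $\Lie\Gamma$ has dimension $s$. Along $Y^\lambda$, the normal bundle $N$ of $S$ therefore has weight $-1$ and rank $s+r\sum t_p$.

The local cohomology sheaf along $S$ has an exhaustive filtration with graded pieces $\det N\otimes\Sym^lN$, for $l\ge0$. It suffices to prove that
\[
\mathcal E=\det N\otimes\Sym^lN\otimes\textstyle\bigwedge^kB^\vee
\]
has no cohomology on $[S/\Gamma]=[Y/Q]$. By \eqref{eq:ext2}, the positive-weight part of $B^\vee$ has weight one and dimension at most $s$. Every weight of $\mathcal E|_{Y^\lambda}$ is thus at most
\begin{equation}\label{eq:bound}
-\Bigl(s+r\sum_pt_p\Bigr)-l+s\le-r\sum_pt_p<0.
\end{equation}
Functions on the fibers of $Y\to Y^\lambda$ have nonpositive weights. So does $\bigwedge^\bullet\mathfrak u^\vee$, where $\mathfrak u$ is the Lie algebra of the unipotent radical of $Q$. Hence $\bigwedge^\bullet\mathfrak u^\vee\otimes H^\bullet(Y,\mathcal E)$ has only negative weights, and it has no invariants under the Levi factor of $Q$. These invariants form the initial page of a spectral sequence computing the cohomology of $\mathcal E$ on $[Y/Q]$.
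\end{proof}

Let $\mathcal K=(\bigwedge^\bullet B^\vee\otimes\OO_A,\kappa)$ be the Koszul complex of a chart, placed in nonpositive degrees.

\begin{proposition}\label{prop:koszul}
Restriction is a quasi-isomorphism
\[
R\Gamma(A,\mathcal K)^\Gamma\longrightarrow R\Gamma(A^+,\mathcal K)^\Gamma.
\]
The same holds for $G$-invariants.
\end{proposition}
\begin{proof}
Lemma~\ref{lem:weights} persists under the flat base change $A\git G\to V\git G$. It gives the assertion for each term of the bounded complex $\mathcal K$, and hence for $\mathcal K$. Taking $\Aut(F)$-invariants is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derived}]
In the derived charts of Proposition~\ref{prop:charts}, the structure sheaf of $\bM$ is $\mathcal K$. These charts cover $M$. Proposition~\ref{prop:koszul} shows that $Rq_*\OO_{\bM}\to R\pi_*\OO_{\bU}$ is an isomorphism. The line bundle $\cL$ has trivial stabilizer characters at closed points, so it is equivariantly trivial on sufficiently small charts. The same conclusion therefore holds after twisting by $\cL^k$, which proves the first assertion.

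The cohomology sheaves of $Rq_*\OO_{\bM}$ are coherent and lie in finitely many nonpositive degrees. The one in degree zero is $\OO_M$. Serre vanishing gives
\[
H^0(\bU,\cL^k)=H^0(\bM,\cL^k)=H^0(M,L^k)\qquad(k\gg0),
\]
and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}(i)--(ii)]
Take a chart over $M^\circ$ with $B=\Ext^2(E,E)_0$. Since
\[
d(v)=\dim A-\dim B-\dim G,
\]
the hypothesis in (i) says that $Z^+$ has codimension $\dim B$ in $A^+$. Thus $Z^+$ is a local complete intersection, and $\mathcal K|_{A^+}$ resolves $\OO_{Z^+}$. Proposition~\ref{prop:koszul} becomes
\[
\Gamma(A,\mathcal K)^\Gamma\simeq R\Gamma(Z^+,\OO)^\Gamma.
\]
The left side lies in nonpositive degrees and has zeroth cohomology $\OO(Z)^\Gamma$. The right side lies in nonnegative degrees. Consequently
\begin{equation}\label{eq:connected}
\OO(Z)^\Gamma\simeq R\Gamma(Z^+/\Gamma,\OO).
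\end{equation}
Take $\Aut(F)$-invariants and apply Proposition~\ref{prop:finite} to obtain (i).

In each case of (ii), Serre duality gives $\Ext^2(F',F')_0=0$ for all sheaves $F'$ in $\cU$. Indeed, $\Hom(F',F'\otimes K_X)$ equals $H^0(K_X)$ in rank one, and it vanishes when $K_X\cdot H<0$. In the third case $F'$ is slope-stable, hence simple. Thus $\cU$ is smooth of dimension $d(v)$, and (i) applies.

The scheme $Z^+/\Gamma$ is now smooth. By Kov\'acs' criterion \cite{Kovacs}, the target of a proper map $f$ from a smooth variety has rational singularities if $\OO\to Rf_*\OO$ has a left inverse. By \eqref{eq:connected}, this applies to $Z\git\Gamma$. Reductive quotients preserve rational singularities \cite{Boutot}, so $Z\git G$ has them too.
\end{proof}

\section{Large discriminant}\label{sec:large}
We prove Theorem~\ref{thm:positive}(iii). By part (ii), we may assume $r\ge2$.

For large $\Delta$, the moduli space of Gieseker-semistable sheaves with fixed determinant is normal of dimension $\Delta-(r^2-1)\chi(\OO_X)$. This is a theorem of Gieseker--Li and O'Grady \cite{GL,OGrady}; see also \cite[Chapter~9]{HL}. Allowing the determinant to vary and counting scalar automorphisms, we find that the slope-stable locus of $\cU$ is normal of dimension $d(v)$. We include the standard estimate for its complement.

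\begin{lemma}\label{lem:strict}
For large $\Delta$, the strictly slope-semistable locus of $\cU$ has dimension at most $d(v)-2$.
\end{lemma}
\begin{proof}
A sheaf in this locus is an extension of $F_2$ by $F_1$, where the $F_a$ are torsion-free and slope-semistable of the same slope. Write $r_a$ and $\Delta_a$ for their ranks and discriminants. The bundle $F_b^\vee\otimes F_a^{\vee\vee}\otimes K_X$ is slope-semistable of slope $K_X\cdot H$ and rank at most $r^2$. The Le Potier--Simpson bound \cite[Section~3.3]{HL} and Serre duality give
\[
\dim\Ext^2(F_a,F_b)\le b_0,
\]
with $b_0$ depending only on $(X,H,r)$.

The stack of sheaves $F_a$ of a given class thus has dimension at most $-\chi(F_a,F_a)+b_0$. The stack of extensions has relative dimension at most $-\chi(F_2,F_1)+b_0$. Its image in $\cU$ has dimension at most
\[
-\chi(v,v)+\chi(F_1,F_2)+3b_0.
\]
Put $\xi=c_1(F_2)/r_2-c_1(F_1)/r_1$. Then
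\begin{align*}
\chi(F_1,F_2)&=r_1r_2\left(\chi(\OO_X)+\frac{\xi^2-\xi\cdot K_X}{2}
-\frac{\Delta_1}{2r_1^2}-\frac{\Delta_2}{2r_2^2}\right),\\
\frac{\Delta}{r}&=\frac{\Delta_1}{r_1}+\frac{\Delta_2}{r_2}-\frac{r_1r_2}{r}\xi^2.
\end{align*}
Bogomolov's inequality gives $\Delta_a\ge0$. Since $\xi\cdot H=0$, the Hodge index theorem gives $\xi^2\le0$ and $|\xi\cdot K_X|\le C\sqrt{-\xi^2}$, with $C=C(X,H)$. Hence $\chi(F_1,F_2)$ tends uniformly to $-\infty$ as $\Delta\to\infty$.
\end{proof}

It follows that $\dim\cU=d(v)$ for large $\Delta$, so $\Phi$ is an isomorphism by part (i). The stack $\cU$ is then a local complete intersection and is normal outside codimension two. It is therefore normal. In a chart, $\OO(Z)^G=\OO(Z^+)^G$ is the ring of invariant functions on a normal scheme, so $M$ is normal. This completes the proof of Theorem~\ref{thm:positive}.

\section{One point summand and the two counterexamples}\label{sec:onepoint}
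This section proves Theorem~\ref{thm:negative}.

\subsection{The local equations}
Assume that $H^1(\OO_X)=H^2(\OO_X)=0$. Let $L_a$, for $a\in\ZZ/r$, be pairwise nonisomorphic torsion line bundles with $\Ext^1(L_a,L_b)=0$ for all $a,b$. For $a\ne b$, Riemann--Roch shows that
\[
\Ext^2(L_a,L_b)^\vee=\Hom(L_b,L_a\otimes K_X)
\]
is one-dimensional. Let $D_{ab}$ be the zero divisor of a generator; it may be empty. Consider
\[
F=\bigoplus_aL_a,\qquad E=F\oplus P_p,\qquad v=(r,0,-1).
\]
The group $G$ is a torus. The space $V$ has coordinates $x_1,x_2$ on $T_pX$, coordinates $i_a$ on $\Ext^1(L_a,P_p)$, and coordinates $j_a$ on $\Ext^1(P_p,L_a)$. Its invariant ring is the polynomial ring in $x_1,x_2$ and the products
\[
h_a=i_aj_a.
\]
These functions are \'etale coordinates on $A\git G$. The fixed locus $A^G$ maps isomorphically onto the surface $\{h=0\}$.

In the next proof we absorb the invariant higher-order terms into the coordinates. Fu uses this device for an ideal sheaf and a skyscraper on the quintic del Pezzo threefold \cite{Fu}.

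\begin{proposition}\label{prop:equations}
There is a chart at $E$ in which $Z$ is defined by
\begin{equation}\label{eq:equations}
\sum_ah_a=0,\qquad g_{ab}\,i_aj_b=0\quad(a\ne b),
\end{equation}
with $g_{ab}\in\OO(A)^G$. The points of $A^G$ represent the objects $F\oplus P_{p'}$, for $p'$ in an \'etale neighborhood of $p$. At such a point, $g_{ab}$ vanishes if and only if $p'\in D_{ab}$.
\end{proposition}
\begin{proof}
We have $B=\Ext^2(P_p,P_p)\oplus\bigoplus_{a\ne b}\Ext^2(L_a,L_b)$. Write $\kappa_0$ and $\kappa_{ab}$ for the components of $\kappa$. A monomial with the character of $i_aj_b$ is the product of $i_aj_b$ and an invariant monomial. Since $A\to V$ is strongly \'etale, we get $\kappa_{ab}=g_{ab}i_aj_b$ with $g_{ab}$ invariant.

The germ of $Z^G$ is miniversal for deformations of $E$ that preserve its direct-sum decomposition. The line bundles are rigid, so this is the germ of $X$ at $p$. It is smooth of dimension two, and hence $Z^G=A^G$ after shrinking. The invariant function $\kappa_0$ therefore vanishes on $\{h=0\}$. Write $\kappa_0=\sum_au_ah_a$ with the $u_a$ invariant.

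The map $Z\to\cM$ is smooth. Thus a tangent vector $e$ at a point of $Z^G$ lifts to second order in $Z$ exactly when its Yoneda square vanishes. Suppose first that only the components $i_a$ and $j_a$ of $e$ are nonzero. Their product in $\Ext^2(P_p,P_p)$ is nonzero by Serre duality, so $u_a(z_0)\ne0$.

Suppose next that only $i_a$ and $j_b$ are nonzero, with $a\ne b$. At $F\oplus P_{p'}$, their product in $\Ext^2(L_a,L_b)$ is Serre dual, up to a nonzero scalar, to evaluation of $\Hom(L_b,L_a\otimes K_X)$ at $p'$. This gives the stated zero set of $g_{ab}$.

Finally replace $j_a$ by $u_aj_a$. The new map $A\to V$ is equivariant and \'etale at $z_0$, so it is strongly \'etale after shrinking. The equations become \eqref{eq:equations}, with the $g_{ab}$ changed by units.
\end{proof}

In this chart $Z^+$ is the union of the open sets $Z_a=\{i_a\ne0\}$.

\subsection{Enriques surfaces}
Take $L_0=\OO_X$ and $L_1=K_X$. Both divisors $D_{ab}$ are empty, so after shrinking the equations are
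\[
i_0j_0+i_1j_1=i_0j_1=i_1j_0=0.
\]
The invariant part of this ideal is $(h_0+h_1,\ h_0h_1)$. Hence
\[
\OO(Z)^G=\OO(A)^G/(h_0+h_1,\ h_0^2).
\]
On $Z_0$ the second equation gives $j_1=0$, and the first then gives $j_0=0$. The same holds on $Z_1$ by symmetry. Thus $Z^+=\{j=0,\ i\ne0\}$ as a scheme, and
\[
\OO(Z^+)^G=\OO(A)^G/(h_0,h_1).
\]
Proposition~\ref{prop:finite} gives the asserted map of completed local rings.

Every point of $Z\git G$ lies on $\{h=0\}$, so the objects $F\oplus P_p$ form an open subset of $M$. This subset is the image of $X$, and is therefore closed and connected. This proves Theorem~\ref{thm:negative}(i). Here $d(v)=0$, while $\dim[Z^+/G]=4-3=1$.

\subsection{The Godeaux surface}
Let $X$ be the quotient of the quintic $y_1^5+y_2^5+y_3^5+y_4^5=0$ by the free action $y_c\mapsto\zeta^cy_c$, where $\zeta$ is a primitive fifth root of unity. Let $L_a$, for $a\in\ZZ/5$, be the eigensheaves of the direct image of the structure sheaf. The quintic has irregularity zero, and its canonical forms have the four nontrivial characters. The hypotheses of Proposition~\ref{prop:equations} are therefore satisfied. With a suitable numbering, $D_{ab}$ is the image of $\{y_{b-a}=0\}$.

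Let $p$ be the image of the five points with $y_1=y_4=0$. At these points $y_2y_3\ne0$. After shrinking, $g_{ab}$ is a unit for $b-a=\pm2$. Hence
\begin{equation}\label{eq:pentagon}
h_{a+2}=h_{a-2}=0\quad\text{on }Z_a.
\end{equation}

\smallskip\noindent\emph{A function on the sheaf locus.}
Define
\[
\varphi=h_1\ \text{ on }Z_0,\qquad
\varphi=-h_0\ \text{ on }Z_1,\qquad
\varphi=0\ \text{ on }Z_2\cup Z_3\cup Z_4.
\]
We check the overlaps using \eqref{eq:pentagon} and $\sum h_a=0$. On $Z_0\cap Z_1$ we have $h_2=h_3=h_4=0$, so $h_1=-h_0$. The function $h_1$ vanishes on $Z_3$ and $Z_4$. It also vanishes on $Z_0\cap Z_2$, because the other four $h_a$ do. Similarly, $h_0$ vanishes on $Z_2$, on $Z_3$, and on $Z_1\cap Z_4$. Thus $\varphi\in\OO(Z^+)^G$.

\smallskip\noindent\emph{Five curves through the origin.}
For $a\in\ZZ/5$, consider the smooth threefold in $A\git G$ defined by $h_a+h_{a+1}=0$ and $h_b=0$ for $b\ne a,a+1$. Inside it, the equations
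\[
g_{a,a+1}=g_{a+1,a}=0
\]
define a locus that contains the origin and has dimension at least one there. This locus meets $\{h=0\}$ in a finite set, since $D_{a,a+1}\cap D_{a+1,a}=\{p\}$. It therefore contains an irreducible curve $C_a$ through the origin on which $h_{a+1}$ is not identically zero.

Every point of $C_a$ lifts to $Z_a\cap Z_{a+1}$: take $i_b=1$ and $j_b=h_b$ for $b=a,a+1$, and set the other $i_b,j_b$ equal to zero. On these lifts, $\varphi=h_1$ if $a=0$, and $\varphi=0$ otherwise. Every point of $\{h=0\}$ lifts to a point of $Z^+$ with $j=0$, at which $\varphi=0$.

\smallskip\noindent\emph{The function does not descend.}
Suppose that $\Phi_{\mathrm{red}}$ is an isomorphism. Reduction commutes with \'etale base change. By Proposition~\ref{prop:finite}, some $\psi\in\OO(A)^G$ then has the same values as $\varphi$ on $Z^+$. It vanishes on $\{h=0\}$, so $\psi=\sum_ac_ah_a$ with $c_a\in\OO(A)^G$. On $C_a$ this reads
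\[
\psi=(c_{a+1}-c_a)h_{a+1}.
\]
Thus $c_{a+1}-c_a$ equals $1$ on $C_a$ if $a=0$, and equals $0$ on $C_a$ otherwise. Evaluating at the origin and summing over $a\in\ZZ/5$ gives $0=1$, a contradiction.

The morphism $\Phi_{\mathrm{red}}$ is finite and bijective. It would be an isomorphism if $M_{\mathrm{red}}$ were seminormal or if $\Phi$ were a closed immersion. This proves Theorem~\ref{thm:negative}(ii).

\section{Surfaces with trivial canonical bundle}\label{sec:remaining}
Theorem~\ref{thm:positive} covers every class when $K_X\cdot H<0$, and Theorem~\ref{thm:negative}(i) shows that the inequality must be strict. On K3 and abelian surfaces, Theorem~\ref{thm:positive}(i) applies wherever $\cU$ has the expected dimension. We do not determine whether $\Phi$ is an isomorphism for the remaining classes on those surfaces.

\end{document}
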